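\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\FF}{\mathrm{FF}}
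\newcommand{\dR}{\mathrm{dR}}
\newcommand{\OB}{\mathcal O\mathbb B}

\title{Purity for crystalline local systems on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a crystalline analogue of Grothendieck's purity theorem for complete intersections. On a $p$-adic local complete intersection with smooth generic fiber, a $p$-adic local system that is crystalline outside a closed subset of codimension three is crystalline everywhere. Together with Guo's theorem for regular schemes, this shows that crystallinity on a local complete intersection that is regular in codimension two can be tested at the generic points of the special fiber. The proof combines a Hartogs theorem for rigid analytic vector bundles with a Hartogs property of perfectoid covers. We also show that the Frobenius--Witt cotangent complex has no natural Frobenius descent, which disproves a conjecture of Shimada.
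\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the early 1960s, A. Grothendieck extended the purity theorem of Zariski and Nagata from regular schemes to complete intersections.
\begin{theorem}[{\cite[X, 3.4]{SGA2}}]\label{sga}
Let $Z$ be a closed subset of a noetherian scheme $X$. Finite \'etale covers of $X\setminus Z$ extend uniquely to $X$ if, for every $z\in Z$, the ring $\cO_{X,z}$ is either
\begin{enumerate}
\item regular of dimension $\ge2$, or
\item a complete intersection of dimension $\ge3$.
\end{enumerate}
\end{theorem}
In mixed characteristic, this is a criterion for an $\ell$-adic local system to be unramified. For a $p$-adic local system, the appropriate condition is to be crystalline, which means to be associated with an $F$-isocrystal on the special fiber. T. Tsuji \cite{Tsu} proved purity for this condition on smooth formal schemes; see also \cite{Moo24}. Du, Liu, Moon and Shimizu \cite{DLMS24} proved a semistable version, and Guo and Yang \cite{GY24} gave pointwise criteria. In 2026, H. Guo obtained the analogue of Theorem \ref{sga} (1).
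\begin{theorem}[{\cite[\S\S1.2--1.3]{Guo26}}]\label{guo}
Let $X$ be a regular formal scheme and $T$ a $\mathbb Z_p$-local system on $X_\eta$. The following conditions are equivalent:
\begin{enumerate}
\item $T$ is crystalline on $X$,
\item $T$ is crystalline at every classical point of $X_\eta$,
\item $T$ is crystalline at every Shilov point.
\end{enumerate}
\end{theorem}

This agrees with the principle that regular schemes behave as if they were smooth over an absolute base. The principle is made precise by the Frobenius--Witt differentials of T. Saito \cite{Sai22} and the Frobenius--Witt cotangent complex $F\mathbb L$ of K. Shimada \cite{Shi26}. For the rings considered here, regularity means that $F\mathbb L$ is locally free of the expected rank, while for a complete intersection $F\mathbb L$ has Tor-amplitude in $[0,1]$ (\cite[Section 6]{Shi26}). The proof of Theorem \ref{guo} uses regular prisms covering $X$, and does not apply to this second class. Indeed, a singular ring has no faithfully flat perfectoid cover \cite{BIM19}.

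The main result of this paper is the analogue of Theorem \ref{sga} (2).
\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $X$ be a formal scheme that is a local complete intersection, and let $Z$ be a closed subset of the special fiber, of codimension $\ge3$ in $X$. Assume that $X_\eta$ is smooth, or more generally that its singular locus has codimension $\ge3$. If a $\mathbb Z_p$-local system on $X_\eta$ is crystalline on $X\setminus Z$, then it is crystalline on $X$.
\end{theorem}
There is no restriction on $p$, on the ramification, or on the Hodge--Tate weights, and the special fiber need not be reduced. The proof does not use Theorem \ref{guo}. Combining the two theorems gives the following statement.
\begin{theorem}[Theorem \ref{shilov}]\label{intro2}
The three conditions of Theorem \ref{guo} are equivalent for every local complete intersection $X$ that is regular in codimension $\le2$.
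\end{theorem}
For such $X$, this has the following consequences.
\begin{itemize}
\item If $T$ is crystalline at the Shilov points, then the $\varphi$-modules $D_{\mathrm{crys}}(T_x)$ at all classical points are the fibers of one $F$-isocrystal on the special fiber.
\item If $X_\eta$ is smooth, the Gauss--Manin connection of a family with good reduction over a dense open subset of $X$ comes from an $F$-isocrystal on the whole special fiber. This extends to singular bases the existence statement in a conjecture of Ogus \cite{Ogu84}, which Guo proved for regular bases.
\end{itemize}
Theorem \ref{intro1} fails in codimension two, and it fails for Gorenstein schemes of arbitrarily large dimension (Example \ref{sharp}).

The main difficulty is to extend the $F$-isocrystal. The subset $Z$ may have codimension two in the special fiber, where even \'etale covers need not extend, so the generic fiber has to be used. Write $X=\{f_1=\dots=f_c=0\}$ in a smooth formal scheme. The isocrystal gives a vector bundle on the part of the tube $\{|f_i|\le|p|\}$ lying over $X\setminus Z$. The Riemann--Hilbert functor of Liu and Zhu \cite{LZ17} extends this bundle along the formal neighborhood of $X_\eta$ in the tube. Since $X$ is a complete intersection, these two regions form an infinitesimally thin Hartogs figure, and we prove that the bundle extends from it to the whole tube.

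Extension from open Hartogs figures is classical; see \cite{Siu74} for complex spaces and \cite{Lut22} for the rigid theory of Bartenwerfer and L\"utkebohmert. We take from that theory the method of reducing to a transition matrix close to the identity, and give a full proof of the formal version that we need. To extend the comparison isomorphism, we adjoin $p$-power roots of the equations $f_i$. This idea is taken from the proof of purity for flat cohomology by \v{C}esnavi\v{c}ius and Scholze \cite{CS24}.

Finally, Shimada conjectured that $F\mathbb L$ comes from an actual cotangent complex over the field with one element \cite[Conjecture 8.1]{Shi26}. An independent and elementary computation shows that this is impossible.
\begin{prop}[Proposition \ref{f1}]
There is no functorial assignment $R\mapsto M_R\in\mathcal D(R/^Lp)$ with a natural equivalence $F^*M_R\simeq F\mathbb L_R$ of $R/^Lp$-modules.
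\end{prop}

\vspace{2mm}
\textbf{Structure of this paper}.
\begin{itemize}
\item In Section 2, we recall isocrystals and crystalline local systems on singular formal schemes.
\item In Section 3, we prove the Hartogs theorem for vector bundles.
\item In Section 4, we apply it to extend isocrystals.
\item In Section 5, we extend the comparison isomorphism and prove Theorem \ref{intro1}.
\item In Section 6, we prove Theorem \ref{intro2} and its consequences, and give the counterexamples.
\item In Section 7, we treat the conjecture on the field with one element.
\end{itemize}

\vspace{2mm}
\textbf{Notations}. Let $k$ be a perfect field of characteristic $p$, and put $W:=W(k)$ and $K_0:=W[1/p]$. A \emph{formal scheme} is a $p$-adic formal scheme that is flat and of finite type over $W$. This includes flat formal schemes of finite type over the ring of integers of a finite extension of $K_0$. We write $X_k:=X\otimes_Wk$, and $X_\eta$ for the generic fiber. We say that $X$ is regular, regular in codimension $\le 2$, or a local complete intersection (lci) if the rings of its affine open subsets are. A closed subset of codimension $i$ in $X_k$ has codimension $i+1$ in $X$.

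For normal $X$, a \emph{Shilov point} is the point of $X_\eta$ given by the completed local ring at a generic point of $X_k$. Crystalline representations of the fraction field of this ring are defined in \cite{Bri06}. A \emph{classical point} is a point whose residue field is finite over $K_0$. Local systems are torsion-free. The quotient by a regular sequence is allowed to be zero.

\section{Preliminaries on crystalline local systems}

In this section, we fix the definitions. We use Ogus's $p$-adic enlargements \cite{Ogu84} for isocrystals, and the Fargues--Fontaine curve for the comparison with local systems.

\begin{definition}\label{isoc}
Let $X$ be a formal scheme. A \emph{test object} is a $p$-complete, $p$-torsionfree ring $B$ with a map $z:\Spec B/p\to X_k$ that factors through an affine open subset. An \emph{isocrystal} $\cE$ on $X_k$ assigns to each test object a finite projective $B[1/p]$-module $\cE(B,z)$, compatibly with base change. Put $(F^*\cE)(B,z):=\cE(B,F\circ z)$, where $F$ is the absolute Frobenius of $X_k$. An \emph{$F$-isocrystal} is an isocrystal with an isomorphism $F^*\cE\cong\cE$. Evaluating $\cE$ on the affine open subsets of $X$ gives a vector bundle $\cE_X$ on $X_\eta$.
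\end{definition}

\begin{remark}\label{local}
Let $X=\Spf R$, where $R=P/(f_1,\dots,f_c)$ and $\Spf P$ is an affine open subset of $\Spf W\langle x_1,\dots,x_n\rangle$. Let $Q$ be the maximal $p$-torsionfree quotient of
\[P\langle y_1,\dots,y_c\rangle/(py_1-f_1,\dots,py_c-f_c).\]
Put $Q^{(1)}:=Q\langle s_1,\dots,s_n\rangle$. It receives two maps from $Q$, given by $x\mapsto x$ and $x\mapsto x+ps$. The generic fibers of these rings are
\[V=\{|f_i|\le|p|\text{ for all }i\}\subseteq\Spa P[1/p],\qquad V^{(1)}=\{|x_i-x_i'|\le|p|\text{ for all }i\}\subseteq V\times V.\]
Every test object receives a morphism from $Q$, and any two such morphisms factor uniquely through $Q^{(1)}$.

For an open subset $U\subseteq X$, let $V_U$ and $V_U^{(1)}$ be its preimages. It follows that an isocrystal on $U_k$ is the same as a vector bundle on $V_U$ with an isomorphism between its two pullbacks to $V_U^{(1)}$ that satisfies the cocycle condition. We call this the \emph{Taylor isomorphism}. In particular, isocrystals glue for the Zariski topology. The space $V$ is smooth over $K_0$, and the Taylor isomorphism gives a connection on the vector bundle.
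\end{remark}

Let $S=\Spa(C,C^+)$ be an affinoid perfectoid space over the generic fiber of an affine open subset of $X$. Choose $\varpi\in C^{+\flat}$ such that $\varpi^\sharp$ is $p$ times a unit. Put
\[\cY_S:=\Spa W(C^{+\flat})\setminus\{p[\varpi]=0\},\qquad \FF_S:=\cY_S/\varphi^{\mathbb Z}.\]
The map $\theta$ identifies $S$ with a Cartier divisor $\infty$ on $\FF_S$. Vector bundles on $\FF_S$ and their sections satisfy v-descent in $S$ (\cite[Proposition II.2.1]{FS21}). A $\mathbb Z_p$-local system $T$ on $X_\eta$ therefore gives a vector bundle $\cV(T):=T\otimes\cO$ on $\FF_S$.

Let $B_S$ be the $p$-completion of $W(C^{+\flat})[[\varpi]/p]$. This is a test object, because $B_S/p$ is an algebra over $C^{+\flat}/\varpi=C^+/p$. For an $F$-isocrystal $\cE$, the module $\cE(B_S)$ is a $\varphi$-module. It gives a $\varphi$-bundle on the subset $\{|[\varpi]|\le|p|\}$ of $\cY_S$, and hence a vector bundle $\cV(\cE)$ on $\FF_S$.

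\begin{definition}\label{crys}
An \emph{association} between $T$ and $\cE$ is an isomorphism $\cV(T)\cong\cV(\cE)$ on $\FF_S\setminus\infty$, natural in $S$, which is meromorphic along $\infty$ together with its inverse. We say that $T$ is \emph{crystalline on $X$} if it is associated with an $F$-isocrystal on $X_k$. For an open subset $U\subseteq X$, we say that $T$ is crystalline on $U$ if $T|_{U_\eta}$ is.
\end{definition}

\begin{remark}\label{usual}
\begin{enumerate}
\item The usual definition (\cite[Definition 4.4]{GY24}) asks for an $F$-isocrystal on the crystalline site and a $\varphi$-equivariant isomorphism over the pro-\'etale sheaf $\mathbb B_{\mathrm{crys}}$. Such data give an association in our sense: evaluate on the divided power thickenings $(B,pB)$, base change along $A_{\mathrm{crys}}(C^+)\to B_S$, and use v-descent. One goes back by Dwork's trick, since Frobenius maps $B_S$ to $A_{\mathrm{crys}}(C^+)$ and kills divided power ideals modulo $p$.
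\item Suppose that $T$ and $\cE$ are associated, and let $x:\Spf\cO_L\to X$ be a classical point with specialization $\bar x$. A power of the Frobenius of $\cO_L/p$ factors through the residue field, so $x^*\cE$ is the constant $F$-isocrystal with fiber $\cE_{\bar x}$. Over a completed algebraic closure of $L$, the association is a Galois-equivariant isomorphism
\[T_x\otimes B_{\mathrm{crys}}^{\varphi=1}\cong(\cE_{\bar x}\otimes B_{\mathrm{crys}})^{\varphi=1}.\]
Thus $T_x$ is crystalline and $D_{\mathrm{crys}}(T_x)=\cE_{\bar x}$ (\cite[Chapitre 10]{FF18}).
\end{enumerate}
\end{remark}

Let $X_\eta^{\mathrm{sm}}$ be the smooth locus of $X_\eta$, and let $\nu$ be the projection from its pro-\'etale site to its \'etale site. Liu and Zhu proved that
\[D_{\dR}(T):=\nu_*(T\otimes\OB_{\dR})\]
is a vector bundle with connection on $X_\eta^{\mathrm{sm}}$ for \emph{every} local system $T$. See \cite[Theorem 3.9]{LZ17}, and \cite[Theorem 3.2.7]{DLLZ23} for general perfect residue fields.

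\begin{lemma}\label{derham}
If $T$ and $\cE$ are associated on an open subset $U\subseteq X$, then $D_{\dR}(T)\cong\cE_U$ on $U_\eta\cap X_\eta^{\mathrm{sm}}$, compatibly with the connections.
\end{lemma}
\begin{proof}
We may assume that $U=\Spf R$ is as in Remark \ref{local}. Let $S$ be an affinoid perfectoid object of the pro-\'etale site of $U_\eta^{\mathrm{sm}}$ on which $T$ is trivial. Completing the association along $\infty$ gives
\[T\otimes\mathbb B_{\dR}(S)\cong\cE(B_S)\otimes_{B_S}\mathbb B_{\dR}(S).\]
Lift the images of the $x_i$ along $\theta$. This gives a morphism of test objects $Q\to B_S$ whose composite with $\theta$ is $Q\to Q/(y)=R\to C^+$. The two maps $Q\to\OB_{\dR}^+(S)$, through $B_S$ and through $R$, then agree modulo $\operatorname{Fil}^1$. The Taylor isomorphism yields
\[\cE(B_S)\otimes_{B_S}\OB_{\dR}^+(S)\cong\cE(R)\otimes_R\OB_{\dR}^+(S).\]
By the cocycle condition, this is independent of the lifts and sends $\cE(B_S)$ to horizontal sections. Hence $T\otimes\OB_{\dR}\cong\cE_U\otimes\OB_{\dR}$, compatibly with the connections. Now apply $\nu_*$ and use $\nu_*\OB_{\dR}=\cO$ (\cite[Corollary 6.19]{Sch13}).
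\end{proof}

We end this section with the Hartogs property for functions.

\begin{lemma}\label{functions}
Let $X=\Spf R$, let $Z\subseteq X_k$ be closed, and put $U:=X\setminus Z$. Let $B$ be a ring that is complete with respect to a non-zerodivisor $\pi$, such that $B/\pi$ is an $R/p$-algebra. Suppose that the ideal of $Z$ contains a sequence $g_1,g_2$ that is regular on $B/\pi$. Then every finite projective $B[1/\pi]$-module equals its module of sections over the preimage of $U$ in $\Spf B$.
\end{lemma}
\begin{proof}
We have $H^i_Z(B/\pi)=0$ for $i=0,1$, so $B/\pi=\Gamma(U,\cO/\pi)$. The five lemma and induction give $B/\pi^m=\Gamma(U,\cO/\pi^m)$ for all $m$. Pass to the limit, invert $\pi$, and take direct summands.
\end{proof}

If $X$ is lci, it is covered by affine open subsets as in Remark \ref{local} for which $f_1,\dots,f_c$ is a regular sequence on $P/p$. Replacing some $x_i$ by $x_i+1$ and shrinking, we may also assume that the $x_i$ are units in $P$ and that $\Spec R/p$ is connected. We call this a \emph{chart}. On a chart, $P\langle y\rangle/(py-f)$ is already $p$-torsionfree, so
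\begin{equation}\label{Qmodp}
Q/p=(R/p)[y_1,\dots,y_c].
\end{equation}

\begin{coro}\label{ff}
Let $X$ be lci and let $Z\subseteq X_k$ be a closed subset of codimension $\ge3$ in $X$. Then the restriction functor from isocrystals on $X_k$ to isocrystals on $X_k\setminus Z$ is fully faithful.
\end{coro}
\begin{proof}
We work on a chart. Since $R/p$ is Cohen--Macaulay, the ideal of $Z$ contains a regular sequence of length two. By \eqref{Qmodp}, Lemma \ref{functions} applies to $Q$ and $Q^{(1)}$. So a morphism extends uniquely to $V$, and the extension commutes with the Taylor isomorphisms.
\end{proof}

\section{A Hartogs theorem for formal neighborhoods}

In this section, we work only with rigid spaces. Let $A$ be an affinoid $K_0$-algebra, or a complete extension field of $K_0$ with a valuation of rank one. Put
\[\mathbb D_A:=\Spa A\langle t_1,t_2\rangle,\qquad \Sigma_{A,i}:=\{|t_i|=1\}\subseteq\mathbb D_A,\qquad\Sigma_A:=\Sigma_{A,1}\cup\Sigma_{A,2}.\]
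We also write $\mathbb D_Y$ and $\Sigma_Y$ when $Y=\Spa A$. Comparing Laurent expansions, we obtain
\begin{equation}\label{laurent}
\Gamma(\Sigma_A,M)=M\quad\text{for every finite projective $A\langle t_1,t_2\rangle$-module $M$.}
\end{equation}
A vector bundle on $\Sigma_Y$ need not extend to $\mathbb D_Y$. Our aim is to show that it has many sections as soon as it extends over the formal neighborhood of one point of $Y$ (Theorem \ref{hartogs}).

\begin{definition}
Let $A$ be reduced. A vector bundle on $\Sigma_A$ is \emph{standard} if it has bases on $\Sigma_{A,1}$ and $\Sigma_{A,2}$ whose transition matrix $g$ satisfies $\|g-1\|<1$ for the supremum norm.
\end{definition}

For a field $K$, we denote by $\fm$ the maximal ideal of $\cO_K$, by $\kappa$ its residue field, and by $\fS$ the complement of the origin in $\Spf\cO_K\langle t_1,t_2\rangle$. The generic fiber of $\fS$ is $\Sigma_K$. The next proof uses Serre's construction of vector bundles as extensions.

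\begin{lemma}\label{normal}
For every vector bundle $G$ on $\Sigma_K$, there is an integer $s$ such that $G\oplus\cO^s$ is standard.
\end{lemma}
\begin{proof}
By \cite{BL93}, the rings of affine open subsets of $\fS$ are coherent, and $G^\vee$ has a coherent model $\mathcal N$ on $\fS$. Then $\cL:=\mathcal Hom(\mathcal N,\cO)$ is a coherent model of $G$.

We first show that $\cL$ locally has projective dimension $\le1$. On an affine open subset $\Spf E$, dualize a presentation of $\mathcal N$ and choose generators of $\cL$. This gives an exact sequence of finitely presented modules
\[0\to L_1\to E^a\to E^b\to N'\to0,\]
where the middle map has image $\cL(E)$ and $N'$ is a submodule of a free module. All terms are flat over $\cO_K$, so the sequence remains exact modulo $\fm$. Since $E/\fm E$ is regular of dimension two, $L_1/\fm L_1$ is projective. The ideal $\fm E$ lies in the Jacobson radical. By flatness over $\cO_K$ and Nakayama's lemma, $L_1$ is projective.

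Since $G$ is locally free, the coherent sheaf $\mathcal Ext^1(\cL,\cO)$ is killed by a power $\pi$ of $p$. Hence the connecting map
\[\mathcal Hom(\cL,\cO/\pi)\to\mathcal Ext^1(\cL,\cO)\]
is surjective. Its source is generated by global sections, because the reduction of $\fS$ modulo $\pi$ is quasi-affine. Choose a map $\cL\to(\cO/\pi)^s$ whose components generate $\mathcal Ext^1(\cL,\cO)$, and put $\cL':=\cL\times_{(\cO/\pi)^s}\cO^s$. This is a model of $G\oplus\cO^s$, and there is an exact sequence
\[0\to\cO^s\to\cL'\to\cL\to0.\]
By construction, its connecting map $\cO^s\to\mathcal Ext^1(\cL,\cO)$ is surjective. Thus $\mathcal Ext^1(\cL',\cO)=0$. Since $\cL'$ locally has projective dimension $\le1$, it is locally free.

The vector bundle $\cL'/\fm\cL'$ on $\mathbb A^2_\kappa\setminus\{0\}$ extends to a vector bundle on $\mathbb A^2_\kappa$, so it is trivial by Seshadri's theorem. Lift a basis to each of the open subsets $t_1\ne0$ and $t_2\ne0$ of $\fS$. The resulting transition matrix is congruent to $1$ modulo $\fm$.
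\end{proof}

\begin{coro}\label{cover}
Let $Y$ be a smooth affinoid space and $G$ a vector bundle on $\Sigma_Y$. Then $Y$ has a finite cover by connected affinoid subdomains $Y'$ such that, for each of them, some $G\oplus\cO^s$ is standard on $\Sigma_{Y'}$.
\end{coro}
\begin{proof}
We use Berkovich spaces. Apply Lemma \ref{normal} over the completed residue field of a point $y\in Y$. Functions defined near $y$ are dense in this field. After a small perturbation, the two bases therefore come from sections defined over a strictly affinoid neighborhood of $y$. The loci where these sections fail to be bases are compact and do not meet the fiber over $y$. So they are empty after shrinking the neighborhood. The same argument then applies to the locus where an entry of $g-1$ has absolute value $\ge1$. We conclude by the compactness of $Y$.
\end{proof}

Next, we describe the sections of a standard bundle $G$ of rank $r$ on $\Sigma_A$. Write its transition matrix as $g=1+\varepsilon$. Decompose
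\[A\langle t_1^{\pm1},t_2^{\pm1}\rangle^r=H_{++}\oplus H_{-+}\oplus H_{+-}\oplus H_{--},\]
where the $i$-th sign is $+$ for monomials whose exponent of $t_i$ is $\ge0$, and $-$ otherwise. Let $\mathrm{pr}_{\pm\pm}$ be the projections. A section of $G$ is an element $a+b\in H_{++}\oplus H_{-+}$ such that $g(a+b)\in H_{++}\oplus H_{+-}$. This means that
\[b+\mathrm{pr}_{-+}(\varepsilon(a+b))=0,\qquad \mathrm{pr}_{--}(\varepsilon(a+b))=0.\]
Since $\|\varepsilon\|<1$, the operator $1+\mathrm{pr}_{-+}\circ\varepsilon$ is invertible on $H_{-+}$. The first equation thus has a unique solution $b=b(a)$, and $\|b(a)\|\le\|\varepsilon\|\,\|a\|$. Define a continuous $A$-linear map
\[N:H_{++}\to H_{--},\qquad N(a):=\mathrm{pr}_{--}(\varepsilon(a+b(a))).\]
Then, for every affinoid $A$-algebra $A'$, we have
\begin{equation}\label{kernel}
\Gamma(\Sigma_{A'},G)=\ker(N\mathbin{\widehat\otimes}_AA').
\end{equation}
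We regard $N$ as an infinite matrix over $A$, using the monomial bases.

For a classical point $y$, we denote by $\fn$ its maximal ideal, and by $G_y$ and $N(y)$ the reductions modulo $\fn$. Its residue field $K$ is discretely valued.

\begin{definition}\label{good}
Let $G$ be a vector bundle on $\Sigma_Y$. A classical point $y\in Y$ is \emph{good} if the following conditions hold:
\begin{enumerate}
\item the global sections of $G_y$ generate it over the complement in $\fS$ of finitely many closed points,
\item the map $\Gamma(G/\fn^mG)\to\Gamma(G_y)$ is surjective for every $m\ge1$.
\end{enumerate}
\end{definition}
These conditions do not change if we shrink $Y$ around $y$ or add a trivial summand to $G$.

\begin{lemma}\label{finiterank}
If $G$ is standard, then condition (1) holds if and only if $N(y)$ has finite rank.
\end{lemma}
\begin{proof}
The matrix $g(y)$ defines a locally free model $\cL$ of $G_y$ on $\fS$, whose reduction is trivial. Let $\overline\Gamma$ be the image of $\Gamma(\cL)$ in $\Gamma(\cL/\fm\cL)=\kappa[t_1,t_2]^r$. It is a $\kappa[t_1,t_2]$-submodule. By the estimate for $b(a)$, it is also the reduction of the unit ball of the closed subspace $\ker N(y)$. Since the valuation is discrete, $N(y)$ has finite rank if and only if $\overline\Gamma$ has finite codimension. This holds if and only if $\Gamma(\cL)$ generates $\cL$ outside finitely many closed points, and this last condition implies (1).

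Conversely, suppose that (1) holds over $\fS'\subseteq\fS$. Choose a map $\psi:\cO^n\to\cL$ on $\fS$ whose cokernel on $\fS'$ is killed by a power $\pi$ of $p$. On $\fS'$, put $\mathcal K:=\psi^{-1}(\pi\cL)$. Then $\pi\cO^n\subseteq\mathcal K$ and $\psi(\mathcal K)=\pi\cL$. By quasi-affineness, $\mathcal K/\pi\cO^n$ is generated by global sections. These lie in
\[\Gamma(\fS',\cO/\pi)^n=(\cO_K\langle t_1,t_2\rangle/\pi)^n.\]
Hence $\mathcal K$ is generated by elements $v\in\cO_K\langle t_1,t_2\rangle^n$. The sections $\psi(v)/\pi$ of $G_y$ generate $\cL$ on $\fS'$. They have Gauss norm $\le1$, so they belong to $\Gamma(\fS,\cL)$.
\end{proof}

\begin{prop}\label{propagate}
Let $Y=\Spa A$ be smooth and connected, and let $G$ be a standard bundle on $\Sigma_Y$ with a good point. Then there is a nonzero $\Delta\in A$ with the following property. Every classical point $y$ with $\Delta(y)\ne0$ is good, and $\Gamma(\Sigma_Y,G)\to\Gamma(G_y)$ is surjective for such $y$.
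\end{prop}
\begin{proof}
Let $y_0$ be a good point, with maximal ideal $\fn$. By Lemma \ref{finiterank}, $N(y_0)$ has finite rank $\rho_0$. Choose $\rho_0$ monomial basis vectors spanning a complement of its kernel. By condition (2), \eqref{kernel} and the nilpotence of $\fn$ in $A/\fn^m$, the module $H_{++}/\fn^m$ is generated by these vectors and the kernel of $N$ modulo $\fn^m$. Hence all minors of $N$ of size $\rho_0+1$ lie in $\fn^m$, for every $m$. Since $A$ is a noetherian domain, they vanish.

Let $\rho$ be the largest size of a nonzero minor of $N$, and let $\Delta=\det N_{IJ}$ be such a minor, with rows $I$ and columns $J$. For $\rho=0$, take $\Delta=1$. By Cramer's rule, $\Delta$ times any row is an $A$-linear combination of the rows in $I$. For $a\in H_{++}$, put
\[a':=\Delta a-\sum_{j\in J}c_je_j,\qquad (c_j)_{j\in J}:=\operatorname{adj}(N_{IJ})\,(Na)_I,\]
where the $e_j$ are the monomial basis vectors. Then $(Na')_I=0$, and so $Na'=0$. If $a(y)\in\ker N(y)$, then $a'(y)=\Delta(y)a(y)$. Thus $\ker N\to\ker N(y)$ is surjective whenever $\Delta(y)\ne0$. This proves the last assertion and condition (2). Condition (1) follows from Lemma \ref{finiterank}, since $N(y)$ has rank $\le\rho$.
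\end{proof}

\begin{theorem}\label{hartogs}
Let $Y=\Spa A$ be a smooth connected affinoid space and $G$ a vector bundle on $\Sigma_Y$. Suppose that there is a maximal ideal $\fn\subseteq A$ such that $G/\fn^mG$ extends to a vector bundle on $\mathbb D_{A/\fn^m}$ for every $m$. Then $Y$ has a finite cover by connected affinoid subdomains $Y'=\Spa A'$ with the following properties:
\begin{enumerate}
\item $M:=\Gamma(\Sigma_{Y'},G)$ is a finite $A'\langle t_1,t_2\rangle$-module,
\item the map $M\otimes_{A'\langle t_1,t_2\rangle}\cO\to G$ on $\Sigma_{Y'}$ is injective and has torsion cokernel.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis also holds for $G':=G\oplus G^\vee$. By \eqref{laurent}, the point $\fn$ is good for $G'$. Take a cover as in Corollary \ref{cover} for $G'$. Suppose that a member $Y'$ contains a good point and meets another member $Y''$. The function $\Delta$ of Proposition \ref{propagate} does not vanish identically on $Y'\cap Y''$, so $Y''$ also contains a good point. Since $Y$ is connected, every member contains one.

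By Proposition \ref{propagate}, both $G$ and $G^\vee$ are now generated by their sections over $\Sigma_{Y'}$ at some point. The space $\Sigma_{Y'}$ is smooth and connected. We thus obtain injections $\cO^r\to G\to\cO^r$, where $r$ is the rank of $G$. By \eqref{laurent}, the second one embeds $M$ in $A'\langle t_1,t_2\rangle^r$. This proves (1), and it proves the injectivity in (2) by flatness. The first injection shows that the cokernel is torsion.
\end{proof}

\section{Extension of isocrystals}

In this section and the next, $X$ is lci, $Z\subseteq X_k$ is a closed subset of codimension $\ge3$ in $X$, and $U:=X\setminus Z$. We show that an isocrystal on $U_k$ extends if its value on $U$ does.

\begin{theorem}\label{extension}
Assume that the singular locus of $X_\eta$ has codimension $\ge3$. Let $\cE$ be an isocrystal on $U_k$ such that the restriction of $\cE_U$ to $U_\eta\cap X_\eta^{\mathrm{sm}}$ extends to a vector bundle $D$ on $X_\eta^{\mathrm{sm}}$. Then $\cE$ extends uniquely to an isocrystal on $X_k$. Any Frobenius structure on $\cE$ extends as well.
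\end{theorem}
\begin{proof}
The uniqueness and the last assertion follow from Corollary \ref{ff}. We may therefore work on a chart $X=\Spf R$ and assume that $Z$ is not empty.

\emph{Step 1: the tube as a finite cover of a polydisc.} The ring $R/p$ is Cohen--Macaulay and equidimensional, say of dimension $e$, and $\dim Z\le e-2$. By Noether normalization (\cite[Theorem 13.3]{Eis95}), there is a finite injection
\[k[z_1,\dots,z_{e-2},t_1,t_2]\to R/p\]
such that $t_1$ and $t_2$ vanish on $Z$. It is flat, since $R/p$ is Cohen--Macaulay. By Corollary \ref{ff} applied to $U$, we may enlarge $Z$ to $\{t_1=t_2=0\}$.

Lift $z$ and $t$ to $P$. By \eqref{Qmodp}, the map $W\langle z,y,t\rangle\to Q$ is finite flat modulo $p$, and hence finite flat. Put $Y:=\Spa K_0\langle z,y\rangle$. We obtain a finite flat map
\[q:V\to\mathbb D_Y\qquad\text{with}\qquad q^{-1}(\Sigma_Y)=V_U,\qquad q^{-1}(\{y=0\})=X_\eta.\]
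Let $\cG$ be the vector bundle on $V_U$ given by $\cE$, and put $G:=q_*\cG$.

\emph{Step 2: extension along a formal neighborhood.} The singular locus of $X_\eta$ has dimension $\le e-3$. Its closure in $\Spec R$ is flat over $W$, so the special fiber of this closure also has dimension $\le e-3$. The image of that special fiber in $\Spec k[z]$ is not dense. Choose $h\in W[z]$ whose reduction is nonzero and vanishes on this image. Then the affinoid space
\[X':=X_\eta\cap\{|h|=1\}\]
is smooth. Let $X'_m$ be the subspace of $V\cap\{|h|=1\}$ defined by the ideal $(y)^m$. It is a nilpotent thickening of $X'$, so there is a retraction $\rho:X'_m\to X'$.

The inclusion $X'_m\to V$ and the composite $X'_m\xrightarrow{\rho}X'\to V$ agree on $X'$. They therefore define a map from $X'_m$ to the open neighborhood $V^{(1)}$ of the diagonal. The Taylor isomorphism gives
\[\cG\cong\rho^*\cE_U\cong\rho^*D\qquad\text{on }X'_m\cap V_U.\]
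Thus the restriction of $\cG$ extends to the vector bundle $\rho^*D$ on $X'_m$. Choose a classical point $z_0$ with $|h(z_0)|=1$, and let $\fn$ be the maximal ideal of $(z_0,0)\in Y$. The subspace of $V$ defined by $\fn^m$ is contained in $X'_m$. Since $q$ is finite flat, $G$ satisfies the hypothesis of Theorem \ref{hartogs}.

\emph{Step 3: extension to the tube.} Let $Y'$ be a member of the cover given by Theorem \ref{hartogs}, and put $V':=q^{-1}(\mathbb D_{Y'})$. The module $M=\Gamma(V'\cap V_U,\cG)$ is finite over $\cO(V')$, and it inherits a connection from $\cG$. A coherent module with a connection on a smooth rigid space of characteristic zero is locally free. Hence $M$ is a vector bundle on $V'$.

The map $M\to\cG$ on $V'\cap V_U$ is horizontal, and it is injective by Theorem \ref{hartogs}. Its cokernel has a connection, so it is locally free. The direct image of this cokernel under $q$ is then both locally free and torsion, so it vanishes. Thus $M$ extends $\cG$ to $V'$. By \eqref{laurent}, these extensions are uniquely identified over the intersections of the subsets $Y'$. They glue to a vector bundle on $V$.

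Finally, apply Lemma \ref{functions} to $Q^{(1)}=Q\langle s\rangle$. It shows that the Taylor isomorphism and its inverse extend to $V^{(1)}$. The same lemma for $Q\langle s,s'\rangle$ gives the cocycle condition. By Remark \ref{local}, we have an isocrystal on $X_k$.
\end{proof}

\section{The Hartogs property for perfectoid covers and the purity theorem}

In this section, we extend the association. Fix a chart $X=\Spf R$ with $R=P/(f_1,\dots,f_c)$, and a regular sequence $g_1,g_2$ on $R/p$ in the ideal of $Z$. Put
\[P_\infty:=P[\zeta_{p^\infty},x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]^\wedge_p,\qquad R_\infty:=(P_\infty/(f))_{\mathrm{perfd}}.\]
The ring $P_\infty$ is perfectoid, and $R_\infty$ is the universal perfectoid $P_\infty$-algebra in which the $f_i$ vanish (\cite[Corollary 7.3]{BS22}). Let $S$ be the generic fiber of $R_\infty$. Since the $x_i$ are units, $S\to X_\eta$ is a torsor for the v-topology under $\Gamma:=\mathbb Z_p^n\rtimes\mathbb Z_p^\times$.

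The ring $R_\infty$ need not be $p$-completely flat over $R$. The following lemma, modeled on \cite{CS24}, replaces flatness.

\begin{lemma}\label{depth}
The ring $R_\infty$ is $p$-torsionfree, and $g_1,g_2$ is a regular sequence on $R_\infty/p$.
\end{lemma}
\begin{proof}
By Andr\'e's flatness lemma (\cite[Theorem 7.14]{BS22}), there is a $p$-completely faithfully flat map $P_\infty\to P'$ of perfectoid rings such that each $f_i$ has a compatible system of $p$-power roots in $P'$. We have
\[R':=R_\infty\mathbin{\widehat\otimes}_{P_\infty}P'\cong\big(P'/(f_1^{1/p^\infty},\dots,f_c^{1/p^\infty})\big)^\wedge_p.\]
Indeed, both sides are perfectoid, and they have the same universal property because perfectoid rings are reduced. By $p$-complete faithful flatness, it suffices to prove the assertions for $R'$.

The ring $P'$ is $p$-torsionfree, and $P'/p$ is flat over $P/p$. So $f_1,\dots,f_c,g_1,g_2$ is a regular sequence on $P'/p$. Regularity is unchanged when the terms are replaced by powers (\cite[Tag 07DV]{Sta}). Hence
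\[f_1^{1/p^m},\dots,f_c^{1/p^m},g_1,g_2\]
is regular on $P'/p$ for every $m$. The Koszul complex of $P'$ on the first $c$ terms is derived $p$-complete and discrete modulo $p$. It is therefore discrete and $p$-torsionfree. Both assertions thus hold for $P'/(f_1^{1/p^m},\dots,f_c^{1/p^m})$, and they pass to the completed colimit.
\end{proof}

Let $S_U\subseteq S$ be the preimage of $U_\eta$.

\begin{prop}\label{curve}
For every vector bundle $\cV$ on $\FF_S$, the restriction map $\Gamma(\FF_S,\cV)\to\Gamma(\FF_{S_U},\cV)$ is bijective.
\end{prop}
\begin{proof}
Sections on $\FF_S$ are $\varphi$-invariant sections on $\cY_S$. Choose $\varpi$ in the tilt of $W[\zeta_{p^\infty}]^\wedge_p$. It suffices to prove the assertion on each affinoid subset
\[\{|b|\le|p|\le|a|\}\subseteq\cY_S,\qquad a=[\varpi^r],\quad b=[\varpi^{r'}],\]
where $0<r\le r'$ lie in $\mathbb Z[1/p]$. Its ring of functions is $B[1/a]$, where
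\[B:=\big(W(R_\infty^\flat)[u,v]/(au-p,\ uv-b/a)\big)^\wedge_a.\]
Vector bundles on it are finite projective $B[1/a]$-modules (\cite[Theorem 2.7.7]{KL15}). This description is compatible with passing to principal open subsets of $X$.

Put $\pi:=[\varpi^{1/p^m}]$, where $m\ge0$ and $p^{-m}\le r$. By Lemma \ref{depth}, $\varpi$ is a non-zerodivisor in $R_\infty^\flat$. So $\pi,\ au-p,\ uv-b/a$ is a regular sequence. It follows that $\pi$ is a non-zerodivisor in $B$ and that
\[B/\pi=(R_\infty^\flat/\varpi^{1/p^m})[u,v]/(uv-\varpi^{r'-r}).\]
This is a free module over $R_\infty^\flat/\varpi^{1/p^m}$. The $m$-th power of Frobenius identifies the latter ring with $R_\infty/p$ and sends $g_i$ to $g_i^{p^m}$. By Lemma \ref{depth}, the sequence $g_1,g_2$ is regular on $B/\pi$. Now apply Lemma \ref{functions}.
\end{proof}

\begin{coro}\label{assoc}
Let $T$ be a $\mathbb Z_p$-local system on $X_\eta$ and $\cE$ an $F$-isocrystal on $X_k$. Every association between $T$ and $\cE$ on $U$ extends uniquely to $X$.
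\end{coro}
\begin{proof}
By the uniqueness, we may work on a chart. Since $U_\eta$ is quasi-compact, there is an integer $d$ such that the association is a section $\alpha$ of
\[\cV(T)^\vee\otimes\cV(\cE)(d\infty)\]
over $U_\eta$. By Proposition \ref{curve}, its pullback to $\FF_{S_U}$ extends uniquely to $\FF_S$. The extension is $\Gamma$-invariant by uniqueness, so it descends to $X_\eta$. The same argument extends $\alpha^{-1}$. The two composites are the identity, again by uniqueness.
\end{proof}

The following theorem is the main result of this paper.

\begin{theorem}\label{main}
Let $X$ be an lci formal scheme such that the singular locus of $X_\eta$ has codimension $\ge3$. Let $Z\subseteq X_k$ be a closed subset of codimension $\ge3$ in $X$. Let $T$ be a $\mathbb Z_p$-local system on $X_\eta$ that is associated on $X\setminus Z$ with an $F$-isocrystal $\cE$. Then $\cE$ and the association extend uniquely to $X$. In particular, $T$ is crystalline on $X$.
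\end{theorem}
\begin{proof}
By Lemma \ref{derham}, the vector bundle $D_{\dR}(T)$ on $X_\eta^{\mathrm{sm}}$ extends $\cE_U$. By Theorem \ref{extension}, $\cE$ extends to an $F$-isocrystal on $X_k$. By Corollary \ref{assoc}, the association extends too.
\end{proof}

\section{Applications to pointwise criteria and to Gauss--Manin connections}

In this section, we combine Theorem \ref{main} with Guo's theorem.

\begin{theorem}\label{shilov}
Let $X$ be an lci formal scheme that is regular in codimension $\le2$, and let $T$ be a $\mathbb Z_p$-local system on $X_\eta$. The following conditions are equivalent:
\begin{enumerate}
\item $T$ is crystalline on $X$,
\item $T$ is crystalline at every classical point of $X_\eta$,
\item $T$ is crystalline at every classical point lying over some dense open subset of $X$,
\item $T$ is crystalline at every Shilov point.
\end{enumerate}
In this case, there is an $F$-isocrystal $\cE$ on $X_k$ such that $D_{\mathrm{crys}}(T_x)\cong\cE_{\bar x}$ for every classical point $x$ with specialization $\bar x$.
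\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ and the last assertion follow from Remark \ref{usual}, and $(2)\Rightarrow(3)$ is trivial. Let $U\subseteq X$ be the regular locus. It is open by excellence, and its complement has codimension $\ge3$.

$(3)\Rightarrow(4)$. Intersect the given dense open subset with $U$. The intersection contains all generic points of $X_k$, and Theorem \ref{guo} applies to it.

$(4)\Rightarrow(1)$. By Theorem \ref{guo} and Remark \ref{usual}, $T$ is crystalline on $U$. The singular locus of $X_\eta$ has codimension $\ge3$ by assumption, so Theorem \ref{main} applies.
\end{proof}

\begin{coro}\label{ogus}
Let $X$ be as in Theorem \ref{shilov}, and assume that $X_\eta$ is smooth. Let $f:\mathcal Z\to X_\eta$ be a proper smooth map of rigid spaces. Suppose that its fibers at the classical points over some dense open subset of $X$ have proper smooth formal models. Then, for every $i$, the following hold.
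\begin{enumerate}
\item The $i$-th $p$-adic \'etale cohomology of the fiber at every classical point of $X_\eta$ is crystalline.
\item There is an $F$-isocrystal $\cE$ on $X_k$ such that $\cE_X$ is the bundle $R^if_*\Omega^\bullet_{\mathcal Z/X_\eta}$ with its Gauss--Manin connection.
\end{enumerate}
\end{coro}
\begin{proof}
The torsion-free quotient $T$ of $R^if_*\mathbb Z_p$ is a local system whose stalks are computed on the fibers (\cite[Theorem 10.5.1]{SW20}). It satisfies condition (3) of Theorem \ref{shilov} by the crystalline comparison theorem (\cite[Theorem 1.1]{BMS18}). This proves (1). The de Rham comparison theorem (\cite[Theorem 8.8]{Sch13}) identifies $D_{\dR}(T)$ with the Gauss--Manin connection. Hence (2) follows from Lemma \ref{derham}.
\end{proof}

The next examples show that the codimension bound and the complete intersection hypothesis are both needed.

\begin{example}\label{sharp}
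Let $p$ be odd. In each case below, $X_\eta$ is smooth and $X$ is regular outside one closed point $z$. The local system $T$ is the sign character of an \'etale double cover of $X_\eta$ that extends to an \'etale cover of $X\setminus\{z\}$. It is therefore crystalline on $X\setminus\{z\}$. At one classical point, it is the character of the ramified extension $K_0(\sqrt p)/K_0$, which is not crystalline.
\begin{enumerate}
\item Let $X=\Spf W\langle x,y\rangle/(xy-p^2)$, a hypersurface of dimension two. Take the cover obtained by adjoining $\sqrt x=p/\sqrt y$, and the point $x=y=p$.
\item Let $d\ge3$, and let $X$ be the quotient of $\Spf W[\sqrt p]\langle t_1,\dots,t_{d-1}\rangle$ by the involution that changes the signs of $\sqrt p$ and of all the $t_i$. Take the quotient map as the cover, and the point $t=0$. Here $X$ is Cohen--Macaulay of dimension $d$. It is Gorenstein for even $d$, because the generator $dt_1\wedge\dots\wedge dt_{d-1}/\sqrt p$ of the dualizing module of the cover is then invariant.
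\end{enumerate}
\end{example}

\begin{remark}
For regular $X$, Guo also attaches a prismatic $F$-crystal to $T$. Our argument is rational and does not produce such an integral object on a singular $X$. The hypothesis on the singular locus of $X_\eta$ is used only in Step 2 of the proof of Theorem \ref{extension}. We have not removed it.
\end{remark}

\section{The conjecture on the field with one element}

Conjecture 8.1 of \cite{Shi26} predicts complexes $\mathbb L_{R/\mathbb F_1}$ of $R$-modules, functorial in the animated $\mathbb Z_{(p)}$-algebra $R$, with natural equivalences
\[F^*(\mathbb L_{R/\mathbb F_1}\otimes^L_RR/^Lp)\simeq F\mathbb L_R.\]
We read these as equivalences of $R/^Lp$-modules. In this section, we show that they cannot exist, even for polynomial algebras.

For $R=\mathbb Z_{(p)}[x_1,\dots,x_n]$, the complex $F\mathbb L_R$ is the free $R/p$-module on $w(p),w(x_1),\dots,w(x_n)$ (\cite[Section 4]{Shi26}). The map $w$ satisfies
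\[w(xy)=x^pw(y)+y^pw(x),\qquad w(x+y)=w(x)+w(y)-c(x,y)w(p),\]
where $c(x,y):=((x+y)^p-x^p-y^p)/p$.

\begin{prop}\label{f1}
There is no functorial assignment $R\mapsto M_R\in\mathcal D(R/p)$ on polynomial $\mathbb Z_{(p)}$-algebras with a natural $R/p$-linear equivalence $F^*M_R\simeq F\mathbb L_R$.
\end{prop}
\begin{proof}
Suppose that there is one. Since the Frobenius of $R/p$ is flat, we have $F\mathbb L_R=F^*H_0(M_R)$. The canonical connection of a Frobenius pullback then gives a connection $\nabla$ on $F\mathbb L_R$. It is natural in $R$, and its horizontal sections generate the module. The element $w(p)$ is horizontal, since it comes from $\mathbb Z_{(p)}$. For $R=\mathbb Z_{(p)}[x]$, write
\[\nabla w(x)=\big(a(x)w(x)+b(x)w(p)\big)\,dx,\qquad a,b\in\mathbb F_p[x].\]
By naturality, this formula holds with $x$ replaced by any element of $\mathbb Z_{(p)}[x,y]$.

Apply $\nabla$ to the formula for $w(xy)$. The coefficient of $w(y)\,dx$ gives $a(xy)x^py=0$, so $a=0$. The coefficient of $w(p)\,dx$ gives $b(xy)y=y^pb(x)$, so $b(x)=\beta x^{p-1}$ with $\beta\in\mathbb F_p$. Next, apply $\nabla$ to the formula for $w(x+y)$. This gives $\beta\,dc=-dc$, where
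\[dc=(x+y)^{p-1}d(x+y)-x^{p-1}dx-y^{p-1}dy\]
is nonzero modulo $p$. Thus $\nabla w(x)=-x^{p-1}w(p)\,dx$.

A section $u\,w(x)+v\,w(p)$ with $u,v\in\mathbb F_p[x]$ is therefore horizontal if and only if $u'=0$ and $v'=ux^{p-1}$. Then $u\in\mathbb F_p[x^p]$. No monomial $x^{jp+p-1}$ occurs in a derivative, so $u=0$. Hence the horizontal sections do not generate $F\mathbb L_R$, which is a contradiction.
\end{proof}

\end{document}
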